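\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Right translations and the Pentagon Equation]
{Finite bijective solutions to the Pentagon Equation via right translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 81R12, 20D40, Secondary: 16T25, 20M99}
\keywords{Pentagon equation, Set-theoretic solution, Matched pair of groups,
Exact factorization}

\begin{document}

\begin{abstract}
Colazzo, Okni\'nski and Van Antwerpen classified the finite bijective
set-theoretic solutions $(S,s)$ to the Pentagon Equation in terms of matched
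pairs of groups. A short elementary proof of their theorem is given. First, a
counting argument shows that the right translations of the two semigroups
defined by $s$ and $s^{-1}$ form two permutation groups $G$ and $A$ on $S$.
Next, one commutation rule shows that $AG$ is an exactly factorized group that
acts freely on $S$. The formula for $s$ and the isomorphism criterion are then
read off from this action. Neither the structure theory of semigroups nor
retracts and extensions of solutions are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a nonempty set and let $s\colon S\times S\to S\times S$ be a map.
Write $s_{ij}$ for the self-map of $S^3$ that applies $s$ to the coordinates
$i$ and $j$. One calls $(S,s)$ a \emph{set-theoretic solution to the Pentagon
Equation}, or just a \emph{solution}, when
\[
    s_{23}s_{13}s_{12}=s_{12}s_{23}.
\]
The solution is \emph{finite} if $S$ is finite and \emph{bijective} if $s$ is
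bijective. An \emph{isomorphism} from $(S,s)$ to $(S',s')$ is a bijection
$F\colon S\to S'$ with $(F\times F)s=s'(F\times F)$.

The linear version of this equation defines the multiplicative unitaries of
Baaj and Skandalis \cite{BS93}, and it encodes Heisenberg doubles and
finite-dimensional Hopf algebras \cite{Ka96,Mi04}. Kashaev and Sergeev
\cite{KS98} observed that the first component of a set-theoretic solution is an
associative product. This observation is the starting point of the work on
solutions defined on groups \cite{CMM20}, on involutive solutions \cite{CJK20}
and on commutative solutions \cite{Ca24}.

The purpose of this paper is to give a simpler proof of the following theorem
of Colazzo, Okni\'nski and Van Antwerpen \cite[Theorems 1.1 and 6.5]{COV24}.
Matched pairs are recalled in Section~\ref{sec:from}.

\begin{thm}\label{main}
For every finite bijective solution $(S,s)$ there are a matched pair of groups
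$(A,G,\sigma,\delta)$, a nonempty set $X$, permutations
$\varphi_a\in\Sym(X)$ for $a\in A$, and an identification of $S$ with
$X\times A\times G$ under which
\begin{equation}\label{eq:star}\tag{$\star$}
\begin{split}
    &s((\alpha,a,g),(\beta,b,h))\\
    &\qquad=\bigl((\alpha,a,gh),\,
    (\varphi^{-1}_{b\delta_g(a)^{-1}}\varphi_b(\beta),\,
    b\delta_g(a)^{-1},\,\sigma_{\delta_g(a)}(h))\bigr).
\end{split}
\end{equation}
One can take $\varphi_a=\id_X$ for all $a\in A$. Conversely, for all such data,
finite or not, \eqref{eq:star} defines a bijective solution on
$X\times A\times G$.
\end{thm}

The inverse on the first $\varphi$ is present in \cite[Theorem 6.5]{COV24}. Its
absence from \cite[Theorem 1.1]{COV24} is a misprint, see
Example~\ref{ex:misprint}. We also recover the isomorphism criterion of
\cite{COV24}: the matched pair and $|X|$ form a complete set of invariants
(Corollary~\ref{cor:iso}).

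Write $s(x,y)=(x\cdot y,\theta_x(y))$. The proof in \cite{COV24} uses results of
\cite{CJK20} and Rees' theorem to show that $(S,\cdot)$ is a left group. It then
studies congruences to show that each $\theta_x$ is bijective. After that it
constructs a quotient of $S$ called the retract, checks the matched pair axioms
for this quotient, and solves an extension problem to return to $S$. A possible
approach through the Hopf algebras with positive bases of \cite{LYZ01} meets
obstacles that are explained in \cite[remark after Corollary B]{CJ26}.

The other closely related result is the theorem of Baaj and Skandalis
\cite{BS98} on pentagonal transformations of measure spaces, in the corrected
form given by Baaj, Skandalis and Vaes \cite[Proposition 5.1]{BSV03}. It
describes $s$ by a matched pair of locally compact groups acting on $S$ and an
equivariant map from $S$ to the ambient group. It assumes that the maps
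$(x,y)\mapsto(x\cdot y,y)$ and $(x,y)\mapsto(x,\theta_x(y))$ are invertible,
which for finite $S$ amounts to assuming the first two steps of \cite{COV24}.
Its proof uses an auxiliary pentagonal transformation of the space $S\times S$
and operators on $L^2$-spaces. The model solution \eqref{eq:model} below, up to
conventions, and the idea of looking for an equivariant map to a factorized
group are due to Baaj and Skandalis.

Our proof finds the factorized group directly among the permutations of $S$.
The inverse of $s$ defines a second associative product $\circ$ on $S$. Let
$P(x)$ and $Q(x)$ be the right translations by $x$ for $\cdot$ and $\circ$. In
Section~\ref{sec:translations} we show that
\[
    Q(x)P(y)=P(v)Q(u)\qquad\text{whenever } s(x,y)=(u,v),
\]
and that $G=P(S)$ and $A=Q(S)$ are groups if $S$ is finite.
Section~\ref{sec:from} rewrites \eqref{eq:star} in terms of an exact
factorization and proves that it is a solution. In Section~\ref{sec:to} we
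deduce from the rule above that $AG$ is an exactly factorized group acting
freely on $S$. The set $X$ is then a set of orbit representatives, so no
extension problem arises. Section~\ref{sec:classification} completes the
classification, and Section~\ref{sec:remarks} contains some comments. The only
result we quote is the standard correspondence between matched pairs and exact
factorizations.

\section{The right translations of a bijective solution}
\label{sec:translations}

In this section $(S,s)$ is a bijective solution. Comparing the first two
coordinates in the Pentagon Equation gives, as in \cite{KS98},
\[
    x\cdot(y\cdot z)=(x\cdot y)\cdot z,\qquad
    \theta_x(y\cdot z)=\theta_x(y)\cdot\theta_{x\cdot y}(z).
\]
Thus $(S,\cdot)$ is a semigroup, and for all $z\in S$,
\begin{equation}\label{eq:shift}
    s(x,y)=(u,v)\quad\Longrightarrow\quad
    s(x,y\cdot z)=(u\cdot z,\,v\cdot\theta_u(z)).
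\end{equation}

As in \cite[Section 3]{COV24}, we also use the dual map $t=\tau s^{-1}\tau$,
where $\tau(x,y)=(y,x)$. It is again a bijective solution. Indeed, conjugating
$s_{12}^{-1}s_{13}^{-1}s_{23}^{-1}=s_{23}^{-1}s_{12}^{-1}$ by the map
$(x,y,z)\mapsto(z,y,x)$ gives $t_{23}t_{13}t_{12}=t_{12}t_{23}$. Hence the first
component of $t$ is an associative product, denoted by $\circ$. Since
$s(x,y)=(u,v)$ means that $t(v,u)=(y,x)$, we have
\begin{equation}\label{eq:two}
    s(x,y)=(u,v)\quad\Longrightarrow\quad
    u=x\cdot y\ \text{ and }\ y=v\circ u.
\end{equation}

\begin{defn}
For $x\in S$, the \emph{right translations} $P(x),Q(x)\colon S\to S$ are given by
\[
    w^{P(x)}=w\cdot x,\qquad w^{Q(x)}=w\circ x .
\]
These maps and their products are written as exponents and composed from left
to right, so that $w^{kl}=(w^k)^l$.
\end{defn}

\begin{lem}\label{lem:rules}
Let $x,y\in S$ and $(u,v)=s(x,y)$. Then
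\begin{gather}
    \label{eq:hom} P(x\cdot y)=P(x)P(y),\qquad Q(x\circ y)=Q(x)Q(y),\\
    \label{eq:key} Q(x)P(y)=P(v)Q(u).
\end{gather}
\end{lem}

\begin{proof}
The equalities \eqref{eq:hom} restate associativity. Let $w\in S$ and write
$(x,w)=s(x',y')$. By \eqref{eq:shift}, $s(x',y'\cdot y)=(u,w\cdot v)$. Applying
\eqref{eq:two} to these two values of $s$ gives $y'=w\circ x$ and
$y'\cdot y=(w\cdot v)\circ u$. Hence $(w\circ x)\cdot y=(w\cdot v)\circ u$,
which is \eqref{eq:key}.
\end{proof}

The next proposition is the only step that uses finiteness. The computation
with $\theta_e(e)$ is adapted from the proof of \cite[Theorem 2.4]{COV24}. The
implication \eqref{eq:count} replaces the semigroup theory used there.

\begin{pro}\label{pro:groups}
If $S$ is finite, then $P(S)$ and $Q(S)$ are groups of permutations of $S$.
\end{pro}

\begin{proof}
For each $z\in S$, the bijection $s$ maps $S\times(S\cdot z)$ into
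$(S\cdot z)\times S$. These sets have the same size, so the first is the full
preimage of the second. That is,
\begin{equation}\label{eq:count}
    x\cdot y\in S\cdot z\quad\Longrightarrow\quad y\in S\cdot z.
\end{equation}

Being finite, the semigroup $(S,\cdot)$ has an idempotent $e$. Put
$f=\theta_e(e)$. Given $v\in S$, write $(e,v)=s(x,y)$. Then
$x\cdot y=e\in S\cdot e$, so $y\in S\cdot e$ by \eqref{eq:count}, and hence
$y\cdot e=y$. Now \eqref{eq:shift} gives
\[
    (e,v)=s(x,y\cdot e)=(e,v\cdot f).
\]
Thus $v\cdot f=v$ for all $v\in S$.

Let $z\in S$. Since $(z\cdot z)\cdot f=z\cdot z\in S\cdot z$, we get
$f\in S\cdot z$ from \eqref{eq:count}. Therefore
$S=S\cdot f\subseteq S\cdot z$, so $P(z)$ is surjective and hence a permutation.
By \eqref{eq:hom}, the finite nonempty set of permutations $P(S)$ is closed
under products, so it is a group. The same argument for $(S,t)$ applies to
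$Q(S)$.
\end{proof}

\section{From matched pairs of groups to solutions}\label{sec:from}

A \emph{matched pair of groups} $(A,G,\sigma,\delta)$ consists of two groups
$A$ and $G$, a left action $\sigma$ of $A$ on the set $G$ and a right action
$\delta$ of $G$ on the set $A$, subject to
\[
    \sigma_a(gh)=\sigma_a(g)\sigma_{\delta_g(a)}(h),\qquad
    \delta_g(ab)=\delta_{\sigma_b(g)}(a)\delta_g(b)
\]
for $a,b\in A$ and $g,h\in G$. An \emph{exact factorization} of a group $K$ is a
pair of subgroups $A,G$ with $K=AG$ (equivalently, $K=GA$) and
$A\cap G=\{1\}$. The two notions are equivalent, see \cite{Ta03}. Namely, an
exact factorization defines a matched pair by the rule
\begin{equation}\label{eq:ZS}
    ag=\sigma_a(g)\,\delta_g(a),\qquad \sigma_a(g)\in G,\quad\delta_g(a)\in A,
\end{equation}
and every matched pair arises in this way from the group $K=G\bowtie A$, which
is the set $G\times A$ with the product
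$(g,a)(h,b)=(g\sigma_a(h),\delta_h(a)b)$.

Fix an exact factorization $K=AG$. Define $p\colon K\to G$ and
$q\colon K\to A$ by
\[
    Ak=Ap(k),\qquad Gk=Gq(k).
\]
Then $p(kg)=p(k)g$ for $g\in G$, and $q(ka)=q(k)a$ for $a\in A$. For
$x,y,u,v\in K$ consider the conditions
\begin{equation}\label{eq:model}
    u=x\,p(y),\qquad y=v\,q(u),
\end{equation}
which should be compared with \eqref{eq:two}. Each pair $(x,y)$ determines a
unique pair $(u,v)$ satisfying them, and conversely. So $s_K(x,y)=(u,v)$
defines a bijection of $K\times K$. For a nonempty set $X$ we define a bijection
$s_{X,K}$ of $(X\times K)^2$ by
\[
    s_{X,K}((\alpha,x),(\beta,y))=((\alpha,u),(\beta,v)).
\]

\begin{pro}\label{pro:model}
The pair $(X\times K,s_{X,K})$ is a bijective solution.
\end{pro}

\begin{proof}
The coordinates in $X$ do not move, so it suffices to treat $s_K$. Let
$s_K(x,y)=(u,v)$. Since $Gq(x)p(y)=Gu=Gq(u)$, we have $q(x)p(y)=gq(u)$ for some
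$g\in G$. Then $Ag=Ayq(u)^{-1}=Av$, so $g=p(v)$. Thus
\begin{equation}\label{eq:keymodel}
    q(x)p(y)=p(v)q(u).
\end{equation}

Now let $z\in K$, and put $(u',z')=s_K(u,z)$ and $(v',z'')=s_K(v,z')$. The left
side of the Pentagon Equation sends $(x,y,z)$ to $(u',v',z'')$. Put $y'=yp(z)$.
Using \eqref{eq:keymodel} for the pair $(u,z)$ in the second line, we get
\begin{align*}
    u'&=up(z)=xp(y)p(z)=xp(y'),\\
    y'&=vq(u)p(z)=vp(z')q(u')=v'q(u'),\\
    z&=z'q(u')=z''q(v')q(u')=z''q(y').
\end{align*}
Hence $s_K(y,z)=(y',z'')$ and $s_K(x,y')=(u',v')$. So the right side also sends
$(x,y,z)$ to $(u',v',z'')$.
\end{proof}

Formula \eqref{eq:star} describes the same solution in other coordinates.

\begin{lem}\label{lem:coordinates}
Let $\sigma,\delta$ be given by \eqref{eq:ZS}, and let $\varphi_a\in\Sym(X)$,
for $a\in A$, be arbitrary. The bijection
\[
    \Phi\colon X\times A\times G\to X\times K,\qquad
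    \Phi(\alpha,a,g)=(\varphi_a(\alpha),ag),
\]
carries the map \eqref{eq:star} to $s_{X,K}$.
\end{lem}

\begin{proof}
Let $a,b\in A$ and $g,h\in G$. Put $c=\delta_g(a)$ and $(u,v)=s_K(ag,bh)$. By
\eqref{eq:ZS}, $u=agh\in Gch=G\delta_h(c)$, so $q(u)=\delta_h(c)$. Since
$ch=\sigma_c(h)\delta_h(c)$, it follows that
$v=bh\,\delta_h(c)^{-1}=bc^{-1}\sigma_c(h)$. Therefore $s_{X,K}$ sends
$(\Phi(\alpha,a,g),\Phi(\beta,b,h))$ to the pair with entries
\[
    (\varphi_a(\alpha),u)=\Phi(\alpha,a,gh),\qquad
    (\varphi_b(\beta),v)
    =\Phi(\varphi_{bc^{-1}}^{-1}\varphi_b(\beta),bc^{-1},\sigma_c(h)).\qedhere
\]
\end{proof}

\section{From solutions to matched pairs of groups}\label{sec:to}

We now show that every finite bijective solution is one of those just
constructed.

\begin{thm}\label{thm:structure}
Let $(S,s)$ be a bijective solution such that $G=P(S)$ and $A=Q(S)$ are groups
of permutations of $S$. Put
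\[
    K=AG,\qquad X=\{\alpha\in S\mid P(\alpha)=Q(\alpha)=1\}.
\]
Then $K$ is a group, the factorization $K=AG$ is exact, and
$(\alpha,k)\mapsto\alpha^k$ is an isomorphism from $(X\times K,s_{X,K})$ to
$(S,s)$.
\end{thm}

\begin{proof}
Throughout the proof, $x,y,u,v$ denote elements of $S$ with $s(x,y)=(u,v)$. As
$s$ is bijective, either of the pairs $(x,y)$ and $(u,v)$ may be chosen freely.
We rewrite \eqref{eq:two} and \eqref{eq:hom} as
\begin{gather}
    \label{eq:act} u=x^{P(y)},\qquad y=v^{Q(u)},\\
    \label{eq:easy} P(w^g)=P(w)g,\qquad Q(w^a)=Q(w)a
    \qquad(w\in S,\ g\in G,\ a\in A).
\end{gather}

By \eqref{eq:key} we have $AG=GA$, so $K$ is a group. Let $h\in A\cap G$, and
choose $x,y$ with $Q(x)=h$ and $P(y)=1$. Then $u=x$ and $y=v^h$ by
\eqref{eq:act}. So \eqref{eq:key} and \eqref{eq:easy} give
\[
    h=P(v)h=P(v^h)=P(y)=1.
\]
Hence the factorization is exact.

Next we claim that, for all $w\in S$ and $k\in K$,
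\begin{equation}\label{eq:cosets}
    A\,P(w^k)=A\,P(w)k,\qquad G\,Q(w^k)=G\,Q(w)k.
\end{equation}
It suffices to check this for $k\in A\cup G$. The first equality for $k\in G$
and the second for $k\in A$ follow from \eqref{eq:easy}. The other two cases
follow from \eqref{eq:act} and \eqref{eq:key}:
\[
    A\,P(v^{Q(u)})=A\,P(y)=A\,P(v)Q(u),\qquad
    G\,Q(x^{P(y)})=G\,Q(u)=G\,Q(x)P(y).
\]

Any two cosets $Ak$ and $Gl$ in $K$ have exactly one common element, because
$ak=gl$ is equivalent to $a^{-1}g=kl^{-1}$. Let $\kappa(w)$ be the common
element of $A\,P(w)$ and $G\,Q(w)$. This definition and \eqref{eq:cosets} give
\[
    P(w)=p(\kappa(w)),\qquad Q(w)=q(\kappa(w)),\qquad \kappa(w^k)=\kappa(w)k,
\]
and $X=\kappa^{-1}(1)$. Consequently $(\alpha,k)\mapsto\alpha^k$ is a bijection
$X\times K\to S$, with inverse $w\mapsto(w^{\kappa(w)^{-1}},\kappa(w))$.
Moreover, $P(\alpha^k)=p(k)$ and $Q(\alpha^k)=q(k)$ for $\alpha\in X$.

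Finally, let $x=\alpha^k$ and $y=\beta^l$, where $\alpha,\beta\in X$ and
$k,l\in K$. By \eqref{eq:act}, $u=\alpha^m$ with $m=kp(l)$, and $v=\beta^n$ with
$n=lq(m)^{-1}$. Thus $(m,n)=s_K(k,l)$, as required.
\end{proof}

\section{The classification of finite bijective solutions}
\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{pro:groups} and Theorem~\ref{thm:structure}, a finite
bijective solution is isomorphic to some $(X\times K,s_{X,K})$. By
Lemma~\ref{lem:coordinates}, it has the form \eqref{eq:star} with
$\varphi_a=\id_X$ for all $a$. Conversely, let a matched pair, a nonempty set
$X$ and permutations $\varphi_a$ be given, and put $K=G\bowtie A$. Then
\eqref{eq:star} is a bijective solution by Lemma~\ref{lem:coordinates} and
Proposition~\ref{pro:model}.
\end{proof}

No choices were made in defining $A$, $G$ and $X$ in
Theorem~\ref{thm:structure}, so it also yields the isomorphism criterion
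\cite[Corollary 6.6]{COV24}. An isomorphism of matched pairs is a pair of group
isomorphisms $A\to A'$ and $G\to G'$ compatible with both actions. By
\eqref{eq:ZS}, this is the same as an isomorphism $\nu\colon K\to K'$ of the
factorized groups with $\nu(A)=A'$ and $\nu(G)=G'$.

\begin{cor}\label{cor:iso}
Two solutions of the form \eqref{eq:star}, on $X\times A\times G$ and on
$X'\times A'\times G'$, are isomorphic if and only if $|X|=|X'|$ and their
matched pairs are isomorphic.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:coordinates} we may work with $s_{X,K}$ and $s_{X',K'}$. If
$\mu\colon X\to X'$ is a bijection and $\nu$ is as above, then $\mu\times\nu$ is
an isomorphism of solutions.

For the converse, note that by \eqref{eq:model} the two products on $X\times K$
are
\[
    (\alpha,k)\cdot(\beta,l)=(\alpha,kp(l)),\qquad
    (\alpha,k)\circ(\beta,l)=(\alpha,kq(l)).
\]
Regard $K$ as a permutation group on $X\times K$ via
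$(\alpha,k)^l=(\alpha,kl)$. Then $P(\beta,l)=p(l)$ and $Q(\beta,l)=q(l)$. So
Theorem~\ref{thm:structure} returns the given groups $A,G,K$ and the set
$X\times\{1\}$, and likewise for the second solution. An isomorphism $F$ of
solutions preserves both products, so conjugation by $F$ sends $P(w)$ to
$P(F(w))$ and $Q(w)$ to $Q(F(w))$. This conjugation therefore restricts to an
isomorphism $\nu$ as above, and $F$ maps $X\times\{1\}$ onto $X'\times\{1\}$.
\end{proof}

\section{Concluding remarks and examples}\label{sec:remarks}

The intermediate results of \cite{COV24} now follow from the classification.
Formula \eqref{eq:star} shows that $(S,\cdot)$ is the direct product of the left
zero semigroup $X\times A$ and the group $G$, and that every $\theta_x$ is
bijective. The passage to the retract forgets the coordinate in $X$, so it is
the map $\kappa\colon S\to K$. In other words, it identifies two elements
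exactly when they have the same right translations for both products.

Sections~\ref{sec:from} and~\ref{sec:to} and the proof of
Corollary~\ref{cor:iso} do not require finiteness. Hence a bijective solution of
any cardinality is isomorphic to one of the form \eqref{eq:star} if and only if
$P(S)$ and $Q(S)$ are groups of permutations of $S$. This is a discrete
counterpart of \cite[Proposition 5.1]{BSV03}. For infinite $S$ the condition
can fail.

\begin{exa}
On the real interval $S=(0,1)$, Kashaev and Sergeev \cite{KS98} consider the
solution
\[
    s(x,y)=\Bigl(xy,\ \frac{y(1-x)}{1-xy}\Bigr).
\]
It is bijective: $s(x,y)=(u,v)$ holds exactly when $y=u+v-uv$ and $x=u/y$. The
image of $P(y)$ is $(0,y)\ne S$, so this solution is not of the form
\eqref{eq:star}.
\end{exa}

\begin{exa}\label{ex:misprint}
Let $A$ and $G$ be trivial. Then \eqref{eq:star} is the identity of
$X\times X$. Without the inverse on the first $\varphi$ it would be the map
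$(\alpha,\beta)\mapsto(\alpha,\varphi_1^2(\beta))$. For this map the Pentagon
Equation reads $\varphi_1^4=\varphi_1^2$, which fails when $\varphi_1$ is a
$3$-cycle. So the inverse is needed for the converse part of
Theorem~\ref{main}.
\end{exa}

\end{document}
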